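\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath,amscd}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{A Remark on Jet Differentials on Complete Intersection Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of D. Brotbek on the existence of invariant jet differentials of optimal order on smooth complete intersections of high multidegree. Two inequalities along a flag of divisors replace all the computations with Segre classes. We also obtain an explicit bound on the degrees.
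\end{abstract}

\section{Introduction}

Let $X\subset\bP^N$ be a smooth complete intersection of dimension $n\geqslant 1$ and codimension $c\geqslant 1$, and set $\kappa:=\lceil n/c\rceil$. We are interested in the smallest order $k$ for which the bundles $E_{k,m}\Omega_X$ of invariant jet differentials have global sections. A lower bound was found by S. Diverio.

\begin{theorem}
\emph{(\cite{Div08} Theorem 7)}
If $1\leqslant k<\kappa$, then none of the bundles $E_{k,m}\Omega_X$, $m\geqslant 1$, has a nonzero global section.
\end{theorem}

In \cite{Div09} he showed that this bound is attained by hypersurfaces of high degree. D. Brotbek then treated every codimension (\cite{Bro10} Theorem 3.1, see also \cite{Bro14}). He proved that if the multidegree is high enough, the tautological line bundle on the Demailly--Semple jet space $X_\kappa$ is big, even after a prescribed negative twist. This is the result we reprove, as Theorem \ref{thmjet}.

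Both authors use Siu's bigness criterion, so their task is to compare two intersection numbers on $X_\kappa$. They push these numbers down to $X$ through a recursion for the Chern or Segre classes of the tower, and they track the terms of top degree in the multidegree through several inductions. For hypersurfaces, polynomial degree bounds were later obtained by computing on other jet spaces, first by G. B\'erczi and F. Kirwan \cite{BK24}, and then more simply by B. Cadorel \cite{Cad24}. The latter estimates weighted Segre classes and obtains Green--Griffiths jet differentials, from which invariant ones can be extracted as in \cite{Dem20}. For \emph{generic} complete intersections, Y. Deng \cite{Den20} proved a much stronger positivity property.

Here we compare the two numbers without computing either of them. The space $X_k$ is reached from the jet space of $\bP^N$, restricted to $X$, by cutting with $kc$ successive divisors (Corollary \ref{flag}). The ratio we need to bound has an analogue on the members of this flag. It is zero $n$ steps before $X_k$, because $\dim X=n$, and each step increases it by at most $1/(\delta-2k)$, where $\delta$ is the smallest degree (Lemma \ref{technical}). The hypothesis $k\geqslant\kappa$ says exactly that there are at least $n$ steps. In the last section, which is not needed for Theorem \ref{thmjet}, we read off an explicit bound.

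The jet spaces, their functoriality and the effective divisors of Lemma \ref{effective} come from \cite{Dem97}. The reduction to Siu's criterion is that of \cite{Div08}, \cite{Div09} and \cite{Bro10}. What is new, as far as we know, is the estimate along the flag. Apart from Siu's criterion, the proof uses only basic facts on projective bundles and on positivity of line bundles.

Varieties are complex and irreducible, and $\bP(E)$ parametrizes the rank one quotients of $E$. Line bundles are identified with their divisor classes, and we omit pullbacks and restrictions when the space is clear. A class is \emph{effective on $Y$} if its restriction to $Y$ has a nonzero section.

\section{Preliminaries}

\subsection{Higher order jet spaces}

We use the construction of \cite{Dem97}, in the dual form adopted in \cite{Bro10}. To a smooth variety $X$ of dimension $n$ it attaches smooth varieties $X_j$ and rank $n$ quotient bundles $\cF_j$ of $\Omega_{X_j}$. One starts with $X_0:=X$ and $\cF_0:=\Omega_X$. For $j\geqslant 1$ one sets $X_j:=\bP(\cF_{j-1})$, with projection $p:X_j\to X_{j-1}$, and
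$$\cF_j:=\Omega_{X_j}\big/\ker\big(p^*\Omega_{X_{j-1}}\to p^*\cF_{j-1}\to\cO_{X_j}(1)\big).$$
This gives an exact sequence of vector bundles
\begin{equation}\label{semple}
0\to\cO_{X_j}(1)\to\cF_j\to\Omega_{X_j/X_{j-1}}\to 0 .
\end{equation}
The dimension of $X_k$ is $n_k:=n+k(n-1)$. If $\pi_k:X_k\to X$ is the projection, then $E_{k,m}\Omega_X:={\pi_k}_*\cO_{X_k}(m)$.

The same construction applied to $\bP^N$ gives varieties $P_j$ and bundles $\cG_j$. We write $h$ for the hyperplane class and $u_j$ for the class of $\cO_{P_j}(1)$.

\subsection{Jet spaces of complete intersections}

In the rest of the paper, $X\subset\bP^N$ is a smooth complete intersection of multidegree $(d_1,\dots,d_c)$ and dimension $n=N-c\geqslant 1$, and $k\geqslant 1$ is an integer. We first lift the conormal sequence of $X$ to the jet spaces.

\begin{lemma}\label{conormal}
There are embeddings $X_j\subset P_j$, $j\geqslant 0$, compatible with the projections and the tautological quotients, for which the restriction of differential forms induces exact sequences
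$$0\to\bigoplus_{i=1}^cK_{i,j}\to\cG_j|_{X_j}\overset{\rho_j}{\longrightarrow}\cF_j\to 0 .$$
Here $K_{i,j}$ is a line bundle of class $-(d_ih+u_1+\cdots+u_j)$. For $j\geqslant 1$, the map $\rho_j$ is the identity on the subbundle $\cO_{X_j}(1)$ of \eqref{semple}.
\end{lemma}

\begin{proof}
For $j=0$ this is the conormal sequence of $X$. Assume the statement for $j-1$, and let $B:=\bP(\cG_{j-1}|_{X_{j-1}})$ be the preimage of $X_{j-1}$ in $P_j$. The surjection $\rho_{j-1}$ embeds $X_j$ in $B$, as the projective subbundle on which the map $\bigoplus_iK_{i,j-1}\to\cO_{P_j}(1)$ vanishes. Hence the conormal bundle of $X_j$ in $B$ is the direct sum of the line bundles $K_{i,j}:=K_{i,j-1}\otimes\cO_{X_j}(-1)$.

On $X_j$, the map $p^*\Omega_{P_{j-1}}\to\cO_{X_j}(1)$ defining $\cG_j$ factors through the map $p^*\Omega_{X_{j-1}}\to\cO_{X_j}(1)$ defining $\cF_j$. So the restriction of forms induces a commutative diagram with exact rows
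$$\begin{CD}
0 @>>> \cO_{X_j}(1) @>>> \cG_j|_{X_j} @>>> \Omega_{B/X_{j-1}}|_{X_j} @>>> 0\\
@. @| @VV{\rho_j}V @VVV @.\\
0 @>>> \cO_{X_j}(1) @>>> \cF_j @>>> \Omega_{X_j/X_{j-1}} @>>> 0.
\end{CD}$$
The right vertical arrow is onto, and its kernel is the conormal bundle of $X_j$ in $B$. By the snake lemma the same holds for $\rho_j$.
\end{proof}

Dividing by the $K_{i,j}$ one at a time produces a flag. Set
$$w_j:=(u_1+2h)+\cdots+(u_j+2h).$$

\begin{corollary}\label{flag}
There are subvarieties
$$X_k=Y_0\subset Y_1\subset\cdots\subset Y_{kc}\subset P_k,$$
each a tower of projective bundles over $X$, such that $Y_{q-1}$ is a divisor in $Y_q$ of class $(d_i-2j)h+w_j$, for some $1\leqslant i\leqslant c$ and $1\leqslant j\leqslant k$ depending on $q$.
\end{corollary}

\begin{proof}
For $0\leqslant i\leqslant c$ and $1\leqslant j\leqslant k$, let $Z_{i,j}\subset P_k$ be the preimage of
$$\bP\big(\cG_{j-1}|_{X_{j-1}}\big/(K_{1,j-1}\oplus\cdots\oplus K_{i,j-1})\big)\subset P_j .$$
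For $i\geqslant 1$, $Z_{i,j}$ is the zero divisor in $Z_{i-1,j}$ of the map $K_{i,j-1}\to\cO_{P_j}(1)$. Its class is therefore $d_ih+u_1+\cdots+u_j=(d_i-2j)h+w_j$. Moreover $Z_{c,j}$ is the preimage of $X_j$, so $Z_{c,j}=Z_{0,j+1}$ for $j<k$, and $Z_{c,k}=X_k$. Thus the $Z_{i,j}$ form the required flag.
\end{proof}

\begin{lemma}\label{effective}
For $1\leqslant j\leqslant k$, the classes $w_j$ and $u_k-u_j$ are effective on every $Y_q$.
\end{lemma}

\begin{proof}
Both are sums of classes of the form $u_1+2h$ or $u_i-u_{i-1}$ with $2\leqslant i\leqslant k$. The class $u_1+2h$ is globally generated, because $\Omega_{\bP^N}(2)$ is. The class $u_i-u_{i-1}$ has the section
$$p^*\cO_{P_{i-1}}(1)\to p^*\cG_{i-1}\to\cO_{P_i}(1)$$
given by \eqref{semple}. By Lemma \ref{conormal} its restriction to $X_i$ is $p^*\cO_{X_{i-1}}(1)\to p^*\cF_{i-1}\to\cO_{X_i}(1)$, which is a nonzero linear form on each fibre of $X_i\to X_{i-1}$. So this section does not vanish identically on $X_k$, nor on $Y_q\supseteq X_k$.
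\end{proof}

\section{Jet differentials on complete intersections}

We can now state Brotbek's theorem. The statement in \cite{Bro10} is the case $k=\kappa$, and the case $k>\kappa$ is noted there in a remark.

\begin{theorem}\label{thmjet}
Let $a\geqslant 0$ and $k\geqslant\kappa$ be integers. There is a number $\delta$, depending only on $N$, $n$, $k$ and $a$, such that $\cO_{X_k}(1)\otimes\pi_k^*\cO_X(-a)$ is big whenever $d_1,\dots,d_c\geqslant\delta$. In that case, for every sufficiently large $m$,
$$H^0(X,E_{k,m}\Omega_X(-ma))\neq 0\quad\text{and}\quad H^0(X,E_{k,m}\Omega_X(-a))\neq 0 .$$
\end{theorem}

\begin{remark}
The variety $X$ is not assumed to be generic, and the ratios $d_i/d_j$ may be arbitrarily large.
\end{remark}

We fix on $P_k$ a class $A=a_1u_1+\cdots+a_ku_k+bh$, with positive rational coefficients, such that
\begin{equation}\label{choice}
A\text{ is ample, and }A-w_1,\dots,A-w_k\text{ are nef.}
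\end{equation}
Such a class exists. Indeed $h$ is ample on $P_0$, and if $A'$ is ample on $P_{j-1}$ then $u_j+rA'$ is ample on $P_j$ for $r\gg 0$. This gives an ample class on $P_k$ with positive coefficients, and a large multiple of it satisfies \eqref{choice}. The choice involves only $N$ and $k$.

The following lemma is the only estimate we need.

\begin{lemma}\label{technical}
If $k\geqslant\kappa$ and $d_1,\dots,d_c\geqslant\delta>2k$, then
$$\int_{X_k}h\,A^{n_k-1}\leqslant\frac{n}{\delta-2k}\int_{X_k}A^{n_k}.$$
\end{lemma}

\begin{proof}
Since $kc\geqslant n$, Corollary \ref{flag} provides $Y_0,\dots,Y_n$, with $\dim Y_q=n_k+q$. For $0\leqslant q\leqslant n$ consider the nonnegative numbers
$$x_q:=\int_{Y_q}h^qA^{n_k},\qquad y_q:=\int_{Y_q}h^{q+1}A^{n_k-1}.$$
We have $y_n=0$, because $h^{n+1}=0$ on $X$. We have $x_n>0$, because $A$ is ample and $h^n$ is represented by $\deg X$ fibres of $Y_n\to X$.

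Let $1\leqslant q\leqslant n$. The class of $Y_{q-1}$ in $Y_q$ is $eh+w_j$, for some $j$ and some $e\geqslant\delta-2k$. Therefore
\begin{align*}
x_{q-1}&=e\,x_q+\int_{Y_q}w_j\,h^{q-1}A^{n_k}\ \geqslant\ e\,x_q,\\
y_{q-1}&=e\,y_q+\int_{Y_q}w_j\,h^{q}A^{n_k-1}\ \leqslant\ e\,y_q+x_q .
\end{align*}
Both inequalities use that $h$ and $A$ are nef. The first then holds because $w_j$ is effective on $Y_q$ (Lemma \ref{effective}), and the second because $A-w_j$ is nef. It follows that all the $x_q$ are positive and that
$$\frac{y_{q-1}}{x_{q-1}}\leqslant\frac{y_q}{x_q}+\frac{1}{\delta-2k}.$$
Summing over $q$ gives $y_0/x_0\leqslant n/(\delta-2k)$, as claimed.
\end{proof}

It remains to recall Siu's criterion (\cite{Siu93}, see also \cite{Tra95}).

\begin{theorem}\label{siu}
\emph{(\cite{Laz04} Theorem 2.2.15)}
On a projective variety of dimension $r$, a difference $F-G$ of nef $\mathbb{Q}$-divisors is big as soon as $F^r>r\,F^{r-1}\cdot G$.
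\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmjet}]
Set $s:=a_1+\cdots+a_k$ and $t:=b+as$, and take any
\begin{equation}\label{delta}
\delta>2k+n\,n_k\,t .
\end{equation}
By Lemma \ref{technical} we have $n_k\,t\int_{X_k}hA^{n_k-1}<\int_{X_k}A^{n_k}$. So $A-th$ is big on $X_k$, by Theorem \ref{siu}. Now
$$s\,(u_k-ah)=(A-th)+\sum_{j=1}^ka_j(u_k-u_j),$$
and each $u_k-u_j$ is effective on $X_k$ by Lemma \ref{effective}. Hence $u_k-ah$ is big on $X_k$.

Every sufficiently large power of a big line bundle has a nonzero section (\cite{Laz04} Corollary 2.2.10). By the projection formula, $H^0(X,E_{k,m}\Omega_X(-ma))\neq 0$ for $m\gg 0$. Multiplying by a nonzero section of $\cO_X((m-1)a)$ gives the last assertion.
\end{proof}

\section{An explicit bound}

To make $\delta$ explicit, we only have to specify $A$. We use the nef classes of \cite{Div08} and \cite{Div09}, whose sum is also the nef class chosen in \cite{Bro10}. They are defined by
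$$\ell_0:=h,\qquad\ell_j:=u_j+2(\ell_0+\cdots+\ell_{j-1})\quad(j\geqslant 1).$$
We need their nefness on the tower of $\bP^N$, so we recall the argument, which goes back to \cite{Dem97}.

\begin{lemma}\label{nef}
The class $\ell_j$ is nef on $P_j$.
\end{lemma}

\begin{proof}
Set $\lambda_j:=\ell_0+\cdots+\ell_j$. We show by induction that $\ell_j$ and the vector bundle $V_j:=\cG_j(2\lambda_j)$ are nef. For $j=0$ both are globally generated. For $j\geqslant 1$, $\ell_j$ is the tautological class of $P_j=\bP(V_{j-1})$, so it is nef. By the Euler sequence, $\Omega_{P_j/P_{j-1}}(2\ell_j)$ is a quotient of $p^*\Lambda^2V_{j-1}$, so it is nef too. Finally \eqref{semple} presents $V_j$ as an extension of the nef bundle $\Omega_{P_j/P_{j-1}}(2\lambda_j)$ by the nef line bundle of class $u_j+2\lambda_j=3\ell_j$.
\end{proof}

\begin{proposition}
Theorem \ref{thmjet} holds for any
$$\delta>2k+\tfrac12\,(a+2)\,n\,n_k\,(3^k-1).$$
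\end{proposition}

\begin{proof}
Let $L:=\ell_1+\cdots+\ell_k$. By Lemma \ref{nef}, $L$ is nef, and so is
$$L-w_j=2\sum_{i=1}^{j}(\ell_1+\cdots+\ell_{i-1})+\sum_{i=j+1}^k\ell_i .$$
Hence $L+\varepsilon A$ satisfies \eqref{choice} for every rational $\varepsilon>0$. By induction, the coefficients of $u_1,\dots,u_j$ in $\ell_j$ are positive with sum $3^{j-1}$, and the coefficient of $h$ is $2\cdot 3^{j-1}$. So the number $t$ attached to $L+\varepsilon A$ tends to $\frac12(a+2)(3^k-1)$ as $\varepsilon\to 0$, and \eqref{delta} holds for small $\varepsilon$.
\end{proof}

\begin{remark}
If $c\geqslant n$ one can take $k=1$, and the condition is $d_i>2+(a+2)n(2n-1)$. For a hypersurface and $k=n$ it is $d>2n+\frac12(a+2)n^3(3^n-1)$, which for large $n$ is weaker than the polynomial bounds of \cite{BK24} and \cite{Cad24}.
\end{remark}

\end{document}
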